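\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\dn}{d^\nabla}
\newcommand{\dm}{d_\mu^*}
\newcommand{\tr}{\operatorname{tr}}

\title{Entropy-stable homothetically shrinking Yang-Mills solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Zhang proved that an entropy-stable homothetically shrinking Yang-Mills soliton is F-stable, provided that it does not descend. We prove a converse for strictly F-stable solitons, and extend it, under a third order condition, to their products with Euclidean spaces. We then show that the Gastel-Weinkove soliton is strictly F-stable, with no symmetry assumed on the perturbations, in all dimensions $5\le n\le 9$ in which it exists. It follows that there are entropy-stable solitons in every dimension $n\ge5$, and that the theorem of Chen and Zhang fails without its hypothesis in every dimension $n\geq 6$. We also classify the stable equivariant solitons.
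\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the two notions of stability for Yang-Mills solitons introduced by Chen and Zhang \cite{CZ} and by Kelleher and Streets \cite{KS}. Let $G$ be a compact Lie group and $E$ a trivial $G$-vector bundle over $\R^n$. A connection $A$ on $E$ with curvature $F$ is a homothetically shrinking soliton centered at $(0,1)$, or simply a soliton, if
\[
J:=-(\dn)^*F=\tfrac12\, i_xF .
\]
We write $\cS_n$ for the set of non-flat solitons on $\R^n$ with $\sup|\nabla^jF|<\infty$ for all $j\ge0$. Such solitons model the Type-I singularities of the Yang-Mills flow \cite{We}.

Following Colding and Minicozzi \cite{CM}, one sets
\[
\cF_{x_0,t_0}(A)=t_0^2\int_{\R^n}|F|^2(4\pi t_0)^{-\frac n2}e^{-\frac{|x-x_0|^2}{4t_0}}dx,\qquad
\lambda(A)=\sup_{x_0,t_0}\cF_{x_0,t_0}(A).
\]
The entropy $\lambda$ is invariant under gauge transformations and similarities of $\R^n$. Let $\rho=(4\pi)^{-n/2}e^{-|x|^2/4}$ and $d\mu=\rho\,dx$. Let $\dm=(\dn)^*+i_{x/2}$ be the adjoint of $\dn$ in $L^2(\mu)$, and let $\cH$ be the space of $\mathfrak g$-valued $1$-forms $\theta$ with $\theta,\nabla\theta\in L^2(\mu)$. The Jacobi operator is
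\[
L\theta=-\dm\dn\theta-[F_{ij},\theta_i]\,dx^j .
\]

\begin{definition}
Let $A\in\cS_n$.
\begin{itemize}
\item $A$ is \emph{entropy-stable} if there is $\epsilon>0$ such that $\lambda(A+\theta)\ge\lambda(A)$ whenever $\|\theta\|_{C^1}:=\sup(|\theta|+|\nabla\theta|)\le\epsilon$.
\item $A$ is \emph{F-stable} if for every $\theta\in C_0^\infty$ there are $q\in\R$ and $V\in\R^n$ with $\frac{d^2}{ds^2}\big|_{s=0}\cF_{sV,1+sq}(A+s\theta)\ge0$.
\item $A$ is \emph{strictly F-stable} if it is F-stable and the equations $L\theta=0$, $\dm\theta=0$ have no non-zero solution in $\cH$.
\end{itemize}
\end{definition}

The first two notions are those of \cite{CZ}. In the third, the equation $\dm\theta=0$ excludes the Jacobi fields that come from gauge transformations.

A soliton \emph{descends} if $i_VF=0$ for some vector $V\neq0$. Up to a rotation and a gauge transformation, every $A\in\cS_n$ is the pull-back to $\R^m\times\R^k$ of some $B\in\cS_m$ which does not descend. We then write $A=B\times\R^k$. The main theorem of \cite{CZ}, also proved in \cite{KS}, states:
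\begin{equation}\label{CZthm}
\textit{an entropy-stable soliton which does not descend is F-stable.}
\end{equation}
This gives only a necessary condition for entropy-stability, and it says nothing when $k\ge1$. Our first theorem addresses both points. For $B\in\cS_m$ put
\[
\Gamma(B)=\int_{\R^m}\big(|x|^2-2m+12\big)|J|^2d\mu .
\]

\begin{theorem}\label{converse}
Let $A=B\times\R^k$, where $B\in\cS_m$ does not descend and $k\ge0$.
\begin{itemize}
\item[(a)] Suppose that $B$ is strictly F-stable. If $k\ge1$, suppose also that $\Gamma(B)\ne0$, which is automatic for $m\le6$. Then $A$ is entropy-stable. If $k=0$, the only nearby connections with the same entropy are gauge equivalent to translated rescalings of $A$.
\item[(b)] If $A$ is entropy-stable, then $B$ is F-stable. If $k\geq1$, then $A$ is not F-stable.
\end{itemize}
\end{theorem}

Part (b) follows quickly from \eqref{CZthm}; the substance is in (a). When $k\ge1$, a compactly supported perturbation cannot lower the entropy, since the center $x_0$ can be sent to infinity along $\R^k$. The definition, however, allows perturbations that do not decay. To handle them we must find a good center, and the sign of $\lambda(A+\theta)-\lambda(A)$ is then decided only at third order.

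We next turn to examples. For $u,v\in\R^n$ let $u\wedge v\in so(n)$ be the map $z\mapsto\langle v,z\rangle u-\langle u,z\rangle v$. A connection with structure group $G=SO(n)$ is \emph{equivariant} if it has the form
\begin{equation}\label{equiv}
A=\frac{1-w(r)}{r^2}\,(x\wedge e_j)\,dx^j,\qquad r=|x| .
\end{equation}
For $5\le n\le9$ there is the equivariant soliton $W_n$ of Gastel \cite{Ga} and Weinkove \cite{We}, given by
\begin{equation}\label{profile}
w=1-\frac{r^2}{ar^2+b},\qquad a=\sqrt{\frac{n-2}{8}},\qquad b=3(n-2)-2a(n+2)>0 .
\end{equation}

\begin{theorem}\label{Wstable}
For each $5\le n\le9$, the soliton $W_n$ is strictly F-stable and $\Gamma(W_n)>0$.
\end{theorem}

Combining the two theorems, we obtain the following.

\begin{theorem}\label{main}
For $5\le m\le9$ and every $k\ge0$, the soliton $W_m\times\R^k$ is entropy-stable. In particular, there are entropy-stable solitons in every dimension $n\ge5$. The hypothesis that the soliton does not descend can be removed from \eqref{CZthm} if and only if $n\le5$.
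\end{theorem}

Within the equivariant class there are no other stable solitons.

\begin{theorem}\label{classification}
Let $B\in\cS_m$ be equivariant and $k\ge0$. The following are equivalent:
\begin{itemize}
\item[(i)] $B\times\R^k$ is entropy-stable;
\item[(ii)] $B$ is F-stable;
\item[(iii)] $5\le m\le9$ and $B=W_m$.
\end{itemize}
\end{theorem}

Stability of $W_n$ under equivariant perturbations, including nonlinear stability along the flow, was proved by Donninger and Sch\"orkhuber \cite{DS} for $n=5$ and by Glogi\'c and Sch\"orkhuber \cite{GS} for $5\le n\le9$. Kim and Lee \cite{KL} constructed non-equivariant flows converging to $W_n$. The closest earlier result is due to Greilhuber and Wallauch \cite{GW}. Using a symmetry reduction and computer algebra, they proved mode stability of $W_5$ without symmetry, which amounts to the strict F-stability of $W_5$. We also decompose under the symmetry group, but our argument treats all five dimensions at once and needs no computer. As far as we know, Theorem \ref{Wstable} is new for $6\le n\le 9$, and no non-flat soliton was previously known to be entropy-stable.

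The use of Casimir operators for the second variation at a canonical connection goes back to Laquer \cite{La}. The role of the cubic term along quadratic Hermite polynomials is known from semilinear heat equations \cite{FK} and from shrinking cylinders in mean curvature flow \cite{CIM}.

Some questions remain open. We do not decide entropy-stability when $B$ is F-stable but not strictly so, or when $k\ge1$ and $\Gamma(B)=0$. The classification of all stable solitons, asked for in \cite{KS}, is obtained only in the equivariant class. Stability also depends on the structure group; see Remark \ref{group}.

The paper is arranged as follows. Section 2 collects background. Section 3 computes the second variation at an equivariant soliton. Section 4 proves the strict F-stability of $W_n$ and its uniqueness. Section 5 prepares the nonlinear analysis, and Section 6 proves Theorem \ref{converse} and deduces Theorems \ref{main} and \ref{classification}.

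\section{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Our conventions are $|F|^2=\sum_{i<j}|F_{ij}|^2$ and $(\theta\wedge\theta)_{ij}=[\theta_i,\theta_j]$, so that $A+\theta$ has curvature $F+\dn\theta+\theta\wedge\theta$.

Let $A\in\cS_n$. The soliton equation reads $\dm F=0$. It implies $\dm J=0$ and $\dm i_VF=0$. Set
\[
Q(\theta)=\|\dn\theta\|^2+2(F,\theta\wedge\theta),\qquad \cT=\R J\oplus\{i_VF:V\in\R^n\}.
\]
Then $Q$ is the quadratic form of $-L$; we use the same letter for the bilinear form. Gauge invariance gives $Q(\nabla\sigma,\cdot)=0$ for compactly supported $\sigma$.

Besides \eqref{CZthm} and the splitting $A=B\times\R^k$, we use the following results of \cite[Sections 3--6]{CZ}. The set $\cS_n$ is empty for $n\le4$. For $A\in\cS_n$ one has $J\ne0$ and
\begin{equation}\label{eigen}
LJ=J,\qquad L\,i_VF=\tfrac12i_VF,\qquad \lambda(A)=\cF_{0,1}(A).
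\end{equation}
The point $(0,1)$ is critical for $(x_0,t_0)\mapsto\cF_{x_0,t_0}(A)$, and
\begin{equation}\label{second}
\frac12\frac{d^2}{ds^2}\Big|_{s=0}\cF_{sV,1+sq}(A+s\theta)=Q(\theta)-(2qJ+i_VF,\theta)-q^2\|J\|^2-\tfrac12\|i_VF\|^2 .
\end{equation}
Maximizing over $(q,V)$, one sees that $A$ is F-stable if and only if $Q\ge0$ on $\cT^\perp\subset\cH$. By \eqref{eigen}, $\cT^\perp$ is also the $Q$-orthogonal complement of $\cT$.

For a tensor $u$, integrate $\operatorname{div}(x|u|^2\rho)$ over $U=B_{R_2}\setminus B_{R_1}$, where $0\le R_1<R_2$. With the Cauchy-Schwarz inequality this gives
\begin{equation}\label{annulus}
R_2\int_{\partial B_{R_2}}|u|^2\rho+\frac14\int_Ur^2|u|^2d\mu\le R_1\int_{\partial B_{R_1}}|u|^2\rho+\int_U\big(n|u|^2+4|\nabla_ru|^2\big)d\mu .
\end{equation}
In particular $\cH$ embeds compactly in $L^2(\mu)$. The Weitzenb\"ock formula reads
\begin{equation}\label{Qhat}
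\widehat Q(\theta):=Q(\theta)+\|\dm\theta\|^2=\|\nabla\theta\|^2+\tfrac12\|\theta\|^2+4(F,\theta\wedge\theta).
\end{equation}

\begin{lemma}\label{strict}
If $A$ is strictly F-stable, then $\widehat Q>0$ on $\cT^\perp\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose $\theta\in\cT^\perp$ and $\widehat Q(\theta)\le0$. Since $Q\ge0$ on $\cT^\perp$, we have $Q(\theta)=0$ and $\dm\theta=0$. By the Cauchy-Schwarz inequality $Q(\theta,\cdot)$ vanishes on $\cT^\perp$, and it also vanishes on $\cT$. Hence $L\theta=0$, and so $\theta=0$.
\end{proof}

\section{Second variation at an equivariant soliton}

Let $N=n-1\ge4$ and $s=\log r$, and let a dot denote $\partial_s$. We identify $\R^n\setminus\{0\}$ conformally with the cylinder $Z=\R\times S^N$. Since $Q$ involves only inner products of $2$-forms, it may be computed in the product metric of $Z$ with the weight
\[
e^{-f}=(4\pi)^{-n/2}r^{n-4}e^{-r^2/4}.
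\]
Note that $\ddot f=r^2$. We normalize the inner product on $so(n)$ by $|e_1\wedge e_2|=1$.

At $\nu\in S^N$ let $e_1,\dots,e_N$ be an orthonormal tangent frame. Put
\[
\Phi_i=e_i\wedge\nu,\qquad R_{ij}=e_i\wedge e_j=-[\Phi_i,\Phi_j].
\]
Then $so(n)=\fp\oplus\fk$, where $\fp\cong TS^N$ is spanned by the $\Phi_i$ and $\fk\cong\Lambda^2TS^N$ by the $R_{ij}$. We regard $\Phi$ as a $\fp$-valued $1$-form on $S^N$.

The connection $\nabla^0=d-\Phi$ is the Levi-Civita connection on $\R\nu\oplus TS^N$. The connection \eqref{equiv} restricts on $\{s\}\times S^N$ to $\nabla^w=\nabla^0+w\Phi$. Its curvature is
\[
F_{si}=\dot w\,\Phi_i,\qquad F_{ij}=(1-w^2)R_{ij}.
\]
Thus $J=\frac12\dot w\Phi$, and the soliton equation becomes
\begin{equation}\label{ode}
\Delta_fw+(n-2)w(1-w^2)=0,\qquad \Delta_f=\partial_s^2+\big(n-4-\tfrac{r^2}2\big)\partial_s .
\end{equation}
A non-flat equivariant soliton does not descend, because $\{V:i_VF=0\}$ is an $O(n)$-invariant subspace.

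In this section and the next, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(S^N)$ when applied to fields on the sphere. Write $\theta=\alpha\,ds+\beta$ with $\beta$ tangential, and set
\[
(P\alpha)_i=[\Phi_i,\alpha],\qquad K(\beta)=\sum_{i,j}\langle[R_{ij},\beta_i],\beta_j\rangle .
\]
The map $P$ exchanges $\fp$ and $\fk$, and $|P\alpha|^2=(N-1)|\alpha_\fp|^2+2|\alpha_\fk|^2$. With $d^w=d^{\nabla^w}$ we have
\begin{equation}\label{Qcyl}
Q(\theta)=\int_\R\Big(|\dot\beta-\nabla^w\alpha|^2+2\dot w\langle P\alpha,\beta\rangle+|d^w\beta|^2+(1-w^2)K(\beta)\Big)e^{-f}ds .
\end{equation}
For a function $h$ on $S^N$ one has $d^w(h\Phi)_{ij}=h_i\Phi_j-h_j\Phi_i-2whR_{ij}$. Hence
\begin{equation}\label{hPhi}
|d^w(h\Phi)|^2+(1-w^2)K(h\Phi)=(N-1)\big(|\nabla h|^2+N(3w^2-1)|h|^2\big).
\end{equation}

Let $d_f^*$ be the adjoint of $\nabla$ in $L^2(Z,e^{-f})$. For $\theta$ compactly supported in $Z$, the Weitzenb\"ock formula on $Z$ gives
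\begin{multline}\label{weitz}
Q(\theta)+\int_\R|d_f^*\theta|^2e^{-f}ds\\
=\int_\R\Big(|\dot\theta|^2+r^2|\alpha|^2+D_w(\alpha)+H_w(\beta)+4\dot w\langle P\alpha,\beta\rangle\Big)e^{-f}ds,
\end{multline}
where
\[
D_w(\alpha)=|\nabla^w\alpha|^2,\qquad H_w(\beta)=|\nabla^w\beta|^2+(N-1)|\beta|^2+2(1-w^2)K(\beta).
\]

The group $O(n)$ acts on $so(n)$-valued forms by pull-back and conjugation. It preserves $A$, and hence all the quadratic forms above. We use the following classical facts; see \cite{GoW,La} for background.
\begin{itemize}
\item Irreducible representations of $O(n)$ are labelled by partitions $\tau$ whose first two columns have total length at most $n$. The Casimir number is $C(\tau)=\sum_i\tau_i(\tau_i+n-2i)$. We write $c(\kappa)$ for the Casimir number of a representation $\kappa$ of $O(N)$.
\item The sections of the homogeneous bundle over $S^N$ with fibre $\kappa$ contain $\tau$ once if $\tau_1\ge\kappa_1\ge\tau_2\ge\kappa_2\ge\cdots$, and otherwise do not contain it.
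\item On this copy of $\tau$ one has $(\nabla^0)^*\nabla^0=C(\tau)-c(\kappa)$.
\end{itemize}
We say that a field has \emph{type} $\tau$ if it lies in the $\tau$-isotypic component.

The fibres for $\alpha$ are $\fp=(1)$ and $\fk=(1,1)$, with Casimir numbers $c'=N-1$ and $c'=2(N-2)$ respectively. The fibre for $\beta$ splits into six inequivalent pieces:
\[
\begin{array}{c|ccc|ccc}
\text{values in}&&\fp&&&\fk&\\ \hline
\kappa&\emptyset&(1,1)&(2)&(1)&(1,1,1)&(2,1)\\
c(\kappa)&0&2(N-2)&2N&N-1&3(N-3)&3(N-1)\\
3(N-1)-c(\kappa)&3(N-1)&N+1&N-3&2(N-1)&6&0
\end{array}
\]
Expanding the Casimir operator of a tensor product shows that $2K=c(\kappa)-(N-1)-c'$ on each piece. Also $\sum_i|[\Phi_i,\cdot]|^2=2(N-1)-c'$. So on fields of type $\tau$ we can write
\[
H_w=H^{(0)}+wH^{(1)}+w^2H^{(2)},\qquad D_w=D^{(0)}+wD^{(1)}+w^2D^{(2)},
\]
where $H^{(1)}$ and $D^{(1)}$ only pair $\fp$-valued with $\fk$-valued fields. The other terms are scalars on each piece of the fibre:
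\begin{equation}\label{diag}
H^{(0)}=D^{(0)}=C(\tau)-c',\qquad H^{(2)}=3(N-1)-c(\kappa),\qquad D^{(2)}=2(N-1)-c'.
\end{equation}

At $w=1$ the connection is trivial, so $H_1$ and $D_1$ are the forms of the ordinary Hodge Laplacian of $S^N$. Hence $H_1\ge N$, and $H_1\ge2(N-1)$ on forms that are even under $-I\in O(n)$. Likewise $D_1\ge N$ unless $\tau=(1,1)$, which is the type of the constants. Changing the sign of $\fp$ gives the same bounds at $w=-1$. Finally, for $v=|w|$,
\begin{equation}\label{interp}
H_w=(1-v)\big(H^{(0)}-vH^{(2)}\big)+vH_{\pm1},
\end{equation}
where $\pm$ is the sign of $w$. The same identity holds for $D_w$.

Now let $w$ be the profile \eqref{profile}. Since $\frac12<a<1$, it decreases strictly from $1$ to $1-1/a\in(-1,0)$. It therefore has exactly one zero $s_0$. Moreover $\dot w=-2(1-w)\big(1-a(1-w)\big)$, so $|\dot w|\le 1/(2a)$. Thus
\begin{equation}\label{wbounds}
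|w|<1,\qquad \dot w<0,\qquad (N-1)\dot w^2\le2 .
\end{equation}

\begin{lemma}\label{slice}
Let $A=W_n$ and $\tau\ne\emptyset,(1),(1,1)$. There is a continuous function $c_\tau(s)\geq0$, positive for $s\ne s_0$, such that all $\alpha,\beta$ of type $\tau$ satisfy $D_w(\alpha)\ge2|\alpha|^2$ and
\[
D_w(\alpha)+H_w(\beta)+4\dot w\langle P\alpha,\beta\rangle\ge c_\tau(s)\big(|\alpha|^2+|\beta|^2\big).
\]
\end{lemma}

\begin{proof}
The types that occur are $\tau=(l,\tau')$, with $\tau'$ one of $\emptyset$, $(1)$, $(2)$, $(1,1)$, $(2,1)$, $(1,1,1)$. The number $C(\tau)$ increases with $l$. For $\tau=(3)$, $(2,1)$, $(2,2)$, $(2,1,1)$, $(2,2,1)$ it equals $3N+6$, $3N$, $4N$, $4N-4$, $5N-4$ respectively. So the four cases below are exhaustive.

By \eqref{wbounds}, $|4\dot w\langle P\alpha,\beta\rangle|\le2\sqrt8\,|\alpha||\beta|$. In Cases 1 and 2 it therefore suffices to bound $D_w$ and $H_w$ below by positive numbers whose product exceeds $8$.

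\emph{Case 1: $C(\tau)\ge3N$.} Here $H^{(0)}-N=D^{(0)}-N$ is at least $N+1$ on $\fp$ and at least $4$ on $\fk$. These numbers exceed $D^{(2)}$, so \eqref{interp} gives $D_w\ge N\ge4$. For $H_w$ we use $(1-v)(p-qv)\ge-(q-p)^2/(4q)$, with $(p,q)=(N+1,3N-3)$ on $\fp$ and $(p,q)=(4,2N-2)$ on $\fk$. This gives
\[
H_w\ge N-\max\Big\{\frac{(N-2)^2}{3(N-1)},\frac{(N-3)^2}{2(N-1)}\Big\}\ge\min\Big\{\frac{2N+2}3,\frac{N+3}2\Big\}>3 .
\]

\emph{Case 2: $\tau=(2)$.} Here $C(\tau)=2N+2$, and $\alpha$ is $\fp$-valued. So $D_w=N+3+(N-1)w^2\ge7$. The type is even, so $H_{\pm1}\ge2(N-1)$. By \eqref{interp}, $H_w$ is at least the smaller of
\[
(N-1)(1-2v+3v^2)+4(1-v)\qquad\text{and}\qquad6(1-v)+2(N-1)v^2,
\]
which come from $\fp$ and $\fk$ respectively. Both are at least $2$.

\emph{Case 3: $\tau=(1,1,1)$.} Here $C(\tau)=3N-6$, and $\alpha$ is $\fk$-valued. So $D_w=N-2+2w^2$, and
\[
|4\dot w\langle P\alpha,\beta\rangle|\le2\sqrt{8\dot w^2}\,|\alpha||\beta_\fp|,\qquad 8\dot w^2\le\tfrac{16}3 .
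\]
The parts $\beta_\fp$ and $\beta_\fk$ lie in the pieces $(1,1)$ and $(1,1,1)$. The corresponding diagonal entries of $H_w$ are $2N-5+(N+1)w^2$ and $N-2+6w^2$. The inequality $H_1\ge N$ forces $|H^{(1)}(\beta)|\le2\sqrt{8(N-2)}\,|\beta_\fp||\beta_\fk|$. Taking a Schur complement, it suffices to show that
\[
(N-2+2w^2)\,h>\frac{16}3,\qquad\text{where}\quad h=2N-5+(N+1)w^2-\frac{8(N-2)w^2}{N-2+6w^2}.
\]
For $N\ge5$ we have $h\ge2N-5+(N-7)w^2\ge3$, so the product is at least $9$. For $N=4$ the product equals
\[
\frac{2(1+w^2)(3+6w^2+15w^4)}{1+3w^2}\ge6 .
\]

\emph{Case 4: $\tau=(l,1,1,1)$.} Here $\alpha=0$, and $\beta$ lies in the piece $(1,1,1)$. Since $C(\tau)\ge4N-12$, we get $H_w\ge2N-8+6w^2\ge6w^2$.
\end{proof}

\section{F-stability of equivariant solitons}

We first describe the two types that contain $\cT$. A form of type $\emptyset$ is $u(s)\Phi$. By \eqref{Qcyl} and \eqref{hPhi}, for any equivariant soliton,
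\begin{equation}\label{radial}
Q(u\Phi)=N|S^N|\int_\R\big(\dot u^2+(n-2)(3w^2-1)u^2\big)e^{-f}ds .
\end{equation}
If $u=wq$ with $q\in C_0^\infty(\R)$, then \eqref{ode} and an integration by parts give
\begin{equation}\label{jacobi}
Q(u\Phi)=N|S^N|\int_\R w^2\big(\dot q^2+2(n-2)u^2\big)e^{-f}ds .
\end{equation}

For a linear function $h$ on $S^N$ let $\sigma_h=\Phi(\nabla h)$. Since $\nabla^2h=-h\,g_{S^N}$,
\begin{equation}\label{sigmah}
\nabla^w\sigma_h=-h\Phi+wP\sigma_h .
\end{equation}
A form of type $(1)$ is $\sigma_{h_0}ds+h_1\Phi+P\sigma_{h_2}$, where $h_0,h_1,h_2$ are linear functions depending on $s$.

Let $\cH'$ be the space of smooth $\theta\in\cH$ whose components of types $\emptyset$ and $(1)$ satisfy
\[
u(s_0)=0,\qquad h_2(s_0)=0 .
\]
These are $n+1$ linear conditions.

\begin{proposition}\label{codim}
Let $A=W_n$ and $\theta\in\cH'$. Then $Q(\theta)\ge0$. If $Q(\theta)=0$ and $\dm\theta=0$, then $\theta=0$.
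\end{proposition}

\begin{proof}
Different types are $Q$-orthogonal, and the projection onto a type preserves $\cH'$ and commutes with $\dm$. So we may assume that $\theta$ has a single type $\tau$. We first show that $Q(\theta)\geq0$, with equality only if $\theta=\nabla\sigma$ on $Z$ for some $\sigma$.

By Hardy's inequality, $\theta$ and $\dn\theta$ lie in $L^2(Z,e^{-f})$. The curvature is bounded in the metric of $Z$, so $Q$ is continuous in the corresponding graph norm. Let $\chi_j(s)=\chi(s/j)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. Then $Q(\chi_j\theta)\to Q(\theta)$.

\emph{Types other than $\emptyset,(1),(1,1)$.} Since $D_w\ge2$, there is $\sigma\in W^{1,2}(Z,e^{-f})$ of type $\tau$ which minimizes the $L^2(Z,e^{-f})$ norm of $\theta'=\theta-\nabla\sigma$. Then $d_f^*\theta'=0$, so $\sigma$ is smooth. By gauge invariance and density, $Q(\theta')=Q(\theta)$. Apply \eqref{weitz} and Lemma \ref{slice} to $\chi_j\theta'$ and let $j\to\infty$. We get
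\[
Q(\theta)\ge\int_\R c_\tau|\theta'|^2e^{-f}ds .
\]

In the remaining three types we first suppose that $\theta$ is compactly supported in $Z$.

\emph{Type $\emptyset$.} The function $q=u/w$ is smooth, and \eqref{jacobi} applies. We take $\sigma=0$.

\emph{Type $(1)$.} The section $\sigma=\sigma_{h_2}/w$ is smooth. By \eqref{sigmah}, $\theta-\nabla\sigma=\alpha\,ds+h\Phi$, where $\alpha$ is $\fp$-valued and $h$ is linear on each sphere. Then $\langle P\alpha,h\Phi\rangle=0$ and $|\nabla h|^2=N|h|^2$. So \eqref{Qcyl} and \eqref{hPhi} give
\[
Q(\theta)=\int_\R\big(|\dot h\Phi-\nabla^w\alpha|^2+3N(N-1)w^2|h|^2\big)e^{-f}ds .
\]
For $|w|<1$ the operator $\nabla^w$ is injective, because a parallel section commutes with all the $R_{ij}$, and the centralizer of $so(N)$ in $so(n)$ is zero. So the integrand vanishes identically only if $h=0$ and $\alpha=0$.

\emph{Type $(1,1)$.} On $S^N$, the $so(n)$-valued functions and the $so(n)$-valued $1$-forms each contain exactly two copies of $\tau$. Hence the injective map $\nabla^w$ is an isomorphism between these components. Define $\sigma$ by $\nabla^w\sigma=\beta$ on each sphere. Then $\theta-\nabla\sigma=(\alpha-\dot\sigma)ds$, and
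\[
Q(\theta)=\int_\R|\nabla^w(\alpha-\dot\sigma)|^2e^{-f}ds .
\]

For general $\theta$ of one of these three types, apply the formulas to $\chi_j\theta$; this replaces $\sigma$ by $\chi_j\sigma$. Discard the part of the non-negative integral where $\chi_j\ne1$, and let $j\to\infty$. The formulas then hold with $\ge$ in place of equality, which proves the first claim.

Finally, suppose that $\theta=\nabla\sigma$ on $\R^n\setminus\{0\}$ and $\dm\theta=0$. Since $\theta$ is smooth, $\sigma$ is bounded near $0$. By \eqref{annulus} with $R_1=1$, we have $\sigma\in L^2(\mu)$. Cutting off at $0$ and at infinity, we obtain $\|\theta\|^2=(\dm\theta,\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Wstable}]
The space $\cT$ has dimension $n+1$, and $Q$ is negative definite on it. By Proposition \ref{codim}, $\cT\cap\cH'=\{0\}$. So for every smooth $\theta\in\cT^\perp$ there is $\eta\in\cT$ with $\theta+\eta\in\cH'$, and
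\[
Q(\theta)=Q(\theta+\eta)-Q(\eta)\ge0 .
\]
By density, $W_n$ is F-stable.

If $\theta\in\cH$ satisfies $L\theta=0$ and $\dm\theta=0$, then $\theta$ is smooth by elliptic regularity, $\theta\in\cT^\perp$, and $Q(\theta)=0$. Hence $\eta=0$, and Proposition \ref{codim} gives $\theta=0$.

Lastly, in the Euclidean norm $r^6|J|^2=Nb^2r^8(ar^2+b)^{-4}$, which is strictly increasing in $r$. Integration by parts gives
\[
\Gamma(W_n)=2\int_{\R^n}r^{-5}\,\partial_r\big(r^6|J|^2\big)d\mu>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{unique}
If $A\in\cS_n$ is equivariant and F-stable, then $5\le n\le9$ and $A=W_n$.
\end{proposition}

\begin{proof}
Let $w$ be the profile of $A$. Then $w\to1$ as $s\to-\infty$, and $|\dot w|+|1-w^2|\le Cr^2$.

F-stability gives $Q(\theta)+\|\theta\|^2\ge0$ on $\cH$, with equality at $\dot w\Phi$. By \eqref{radial}, equality also holds at $|\dot w|\Phi$. So $|\dot w|$ is a non-trivial, non-negative solution of a linear second order equation, and it has no zero. If $w$ had no zero, \eqref{jacobi} would give $Q(J)\ge0$, which is false. Hence $\dot w<0$, and $w$ has exactly one zero $s_1$.

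The bound $n\le9$ is due to Bizo\'n and Wasserman \cite{BW}; here is a short proof. For $u=\dot w$, subtract $\int(\dot u+2u)^2e^{-f}ds\ge0$ from the identity $Q(u\Phi)+\|u\Phi\|^2=0$, divided by $N|S^N|$. This gives
\[
\int_\R\big(n-10+3(n-2)w^2\big)u^2e^{-f}ds\le0 ,
\]
so $n\le9$.

Let $w_*$ be the profile of $W_n$. Choose $c$ so that $v(s)=w_*(s+c)$ vanishes at $s_1$, and put $\Lambda=e^{2c}$. Then
\[
\Delta_fv+(n-2)v(1-v^2)=\tfrac12(\Lambda-1)r^2\dot v .
\]
The quotient $q=w/v$ is smooth and positive, and
\[
\big(e^{-f}v^2\dot q\big)^{\textstyle\cdot}=e^{-f}q\Big((n-2)v^4(q^2-1)-\tfrac12(\Lambda-1)r^2v\dot v\Big).
\]
Let $e=1$ if $\Lambda\ge1$ and $e=-1$ otherwise. On $(-\infty,s_1)$ we have $v\dot v<0$. Multiply the equation by $e\,(e(q-1))_+$ and integrate over this interval. The boundary terms vanish and the left side is non-positive. The right side is positive unless $e(q-1)\le0$ on $(-\infty,s_1)$, so this inequality holds. In the same way, $e(q-1)\ge0$ on $(s_1,\infty)$.

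Hence $q(s_1)=1$, so $w$ and $v$ agree to first order at $s_1$. At that point $\ddot w-\ddot v=-\frac12(\Lambda-1)r^2\dot v$. If $\Lambda\ne1$, then $e(w-v)>0$ just to the left of $s_1$, which contradicts $e(q-1)\le0$. So $\Lambda=1$, and $w=w_*$ by uniqueness for \eqref{ode}.
\end{proof}

\begin{remark}\label{group}
Regarded as an $SO(n+1)$-connection, $W_n$ is not F-stable. Indeed, let
\[
\theta=\big(u(s)\,d\nu+v(s)\,\nu\,ds\big)\wedge e_{n+1}.
\]
Then $\theta\in\cT^\perp$, and
\[
Q(\theta)=N|S^N|\int_\R\big((\dot u-wv)^2+2\dot wuv-(n-2)(1-w^2)u^2\big)e^{-f}ds .
\]
Fix $u\in C_0^\infty$ with $u(s_0)=1$, and take $v=\epsilon^{-3/2}\chi((s-s_0)/\epsilon)$ with $\chi\ge0$ a bump function. Then $Q(\theta)\to-\infty$ as $\epsilon\to0$.
\end{remark}

\section{Third variation and gauge fixing}

From now on $|\cdot|$ is again the pointwise Euclidean norm. We first relate $\Gamma$ to the third variation in the direction $J$.

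\begin{lemma}\label{cubic}
For $B\in\cS_m$ one has $(\dn J,J\wedge J)=-\frac1{48}\Gamma(B)$.
\end{lemma}

\begin{proof}
In the radial gauge let $B_t(x)=(1-t)^{-1/2}B\big((1-t)^{-1/2}x\big)$, with curvature $F_t$. Then
\[
B_t=B+tJ+\tfrac{t^2}2J_2+O(t^3),\qquad J_2=\tfrac32J+\tfrac12\nabla_xJ .
\]
We have $-(d^{B_t})^*F_t=\partial_tB_t$ and $\frac12i_xF_t=(1-t)\partial_tB_t$. Therefore $(F_t,d^{B_t}J)=-t(\partial_tB_t,J)$. Comparing the coefficients of $t^2$ gives
\[
\tfrac12Q(J_2,J)+3(\dn J,J\wedge J)=-(J_2,J).
\]
By \eqref{eigen}, $Q(J_2,J)=-(J_2,J)$. An integration by parts gives $(J_2,J)=\frac18\Gamma(B)$, and the lemma follows.
\end{proof}

In the rest of this section, $A=B\times\R^k$, where $B\in\cS_m$ is strictly F-stable and does not descend. We write $n=m+k$ and $x=(\xi,\zeta)\in\R^m\times\R^k$.

Let $p(\zeta)$ be a Hermite polynomial of degree $d$ for the Gaussian measure on $\R^k$. Then $pJ$ and $p\,i_VF$ are annihilated by $\dm$, and
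\begin{equation}\label{hermite}
-L(pJ)=\big(\tfrac d2-1\big)pJ,\qquad -L(p\,i_VF)=\tfrac{d-1}2\,p\,i_VF .
\end{equation}
Let $\Pi$ be the $L^2(\mu)$-orthogonal projection onto the span of
\[
J,\quad \zeta_aJ,\quad (\zeta_a\zeta_b-2\delta_{ab})J,\quad i_VF,\quad \zeta_a\,i_VF .
\]
We claim that
\begin{equation}\label{positive}
\widehat Q(\theta)+2\|\Pi\theta\|^2>0\qquad\text{for all }\theta\in\cH\setminus\{0\}.
\end{equation}
By \eqref{Qhat}, the $d\zeta$-components of $\theta$ decouple and contribute at least half their squared norm. Expand the $d\xi$-components in Hermite polynomials. A term $p(\zeta)\theta_p(\xi)$ with $\|p\|=1$ and $\deg p=d$ contributes $\widehat Q_B(\theta_p)+\frac d2\|\theta_p\|^2$. By Lemma \ref{strict} and \eqref{eigen}, the range of $\Pi$ is therefore the sum of the non-positive eigenspaces of $\widehat Q$, and the eigenvalues there are at least $-1$. This proves \eqref{positive}.

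We use a gauge which is of Coulomb type in a large ball and radial outside it.

\begin{definition}
A $\mathfrak g$-valued $1$-form $\omega$ is \emph{$R$-normal} if
\begin{itemize}
\item $\omega$ and its distributional derivative $\dn\omega$ are continuous and of polynomial growth;
\item $\omega\in W^{1,2}(B_R)$ and $\dm\omega=0$ in $B_R$;
\item $i_x\omega=0$ for $|x|\ge R$.
\end{itemize}
\end{definition}

For such a form,
\begin{equation}\label{ray}
\nabla_r(r\omega)=r\,i_{\partial_r}\dn\omega\qquad\text{for }r>R .
\end{equation}
We set
\[
q_R(\omega)=\int_{B_R}|\dn\omega|^2d\mu+\int_{\R^n\setminus B_R}|i_{\partial_r}\dn\omega|^2d\mu .
\]

\begin{lemma}\label{coercive}
There are $R\geq1$ and $c>0$ such that every $R$-normal $\omega$ satisfies
\[
q_R(\omega)+2(F,\omega\wedge\omega)+2\|\Pi\omega\|^2\ge c\|\omega\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\omega$ be $R$-normal with $R\geq1$. Since $\omega$ is tangential on $\partial B_R$, the Weitzenb\"ock formula on the ball reads
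\[
\int_{B_R}|\dn\omega|^2d\mu=\int_{B_R}\big(|\nabla\omega|^2+\tfrac12|\omega|^2+2\langle F,\omega\wedge\omega\rangle\big)d\mu+\frac1R\int_{\partial B_R}|\omega|^2\rho .
\]
Apply \eqref{annulus} first on $B_R$, and then on its complement together with \eqref{ray}. We obtain
\begin{equation}\label{apriori}
\int_{B_R}|\nabla\omega|^2d\mu+\|r\omega\|^2\le C\big(q_R(\omega)+\|\omega\|^2\big),
\end{equation}
with $C$ independent of $R$.

If the lemma fails, there are $j$-normal forms $\omega_j$ with $\|\omega_j\|=1$ for which the left side of the asserted inequality is at most $1/j$. Then $q_j(\omega_j)$ is bounded. By \eqref{apriori}, a subsequence converges weakly in $W^{1,2}_{loc}$ and strongly in $L^2(\mu)$ to some $\omega\in\cH$. The limit satisfies $\|\omega\|=1$, $\dm\omega=0$ and $Q(\omega)+2\|\Pi\omega\|^2\le0$. This contradicts \eqref{positive}.
\end{proof}

We fix this $R$. The next lemma adapts Uhlenbeck's construction \cite{Uh}.

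\begin{lemma}\label{gauge}
Let $A_j$ be $C^1$ connections with uniformly bounded curvature, and suppose that $A_j\to A$ in $C^1_{loc}$. For large $j$ there are $C^1$ gauge transformations $g_j$ such that $\theta_j=g_j^*A_j-A$ is $R$-normal and $|\theta_j|\le C(1+|x|)$. Moreover $\theta_j$ and $F_{g_j^*A_j}-F$ tend to zero locally uniformly and in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Fix $p>n$. For $\sigma\in W^{2,p}(B_R)$ and $\theta\in W^{1,p}(B_R)$, put $\theta^\sigma=(e^\sigma)^*(A+\theta)-A$. Consider the smooth map
\[
(\sigma,\theta)\mapsto\big(\dm\theta^\sigma,\ i_{\partial_r}\theta^\sigma|_{\partial B_R}\big)\in L^p(B_R)\times W^{1-1/p,p}(\partial B_R).
\]
By Green's formula its values lie in the closed subspace of data that annihilate the parallel sections. Its derivative in $\sigma$ at $(0,0)$ is the Neumann problem for $\dm\nabla$, which maps onto that subspace and has finite-dimensional kernel. The implicit function theorem gives $g_j\to1$ in $W^{2,p}(B_R)\subset C^1(\overline B_R)$ such that $\dm\theta_j=0$ in $B_R$ and $i_x\theta_j=0$ on $\partial B_R$.

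Extend $g_j$ along rays by solving $\partial_rg_j=g_jA(\partial_r)-A_j(\partial_r)g_j$. This is the condition $i_x\theta_j=0$. Since it already holds on $\partial B_R$, the extension is $C^1$. Also $g_j\to1$ locally uniformly. Hence
\[
\dn\theta_j+\theta_j\wedge\theta_j=g_j^{-1}F_{A_j}g_j-F
\]
is continuous, uniformly bounded, and tends to zero locally uniformly. Outside $B_R$ we have $i_x(\theta_j\wedge\theta_j)=0$. Integrating \eqref{ray} therefore gives the bound on $\theta_j$ and its locally uniform convergence. Convergence in $L^2(\mu)$ follows by dominated convergence.
\end{proof}

We shall also use the following consequence of H\"older's inequality. If $|u|\le C(1+|x|)^l$ and $p$ is a polynomial, then
\begin{equation}\label{holder}
\int_{\R^n}|p|\,|u|^2d\mu\le\big\||p|\,|u|^{1/4}\big\|_{L^8(\mu)}\,\|u\|^{7/4}\le C'\|u\|^{7/4}.
\end{equation}

\section{F-stability and entropy-stability}

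\begin{proof}[Proof of Theorem \ref{converse}]
We begin with (b). Pulling a connection back from $\R^m$ to $\R^m\times\R^k$ preserves the entropy and $C^1$ distances. So if $A$ is entropy-stable, then so is $B$, and $B$ is F-stable by \eqref{CZthm}. If $k\ge1$, then $\zeta_1J\in\cT^\perp$ and $Q(\zeta_1J)<0$ by \eqref{hermite}, which does not use any stability of $B$. So $A$ is not F-stable.

For (a), consider a sequence of connections $\widetilde A$ with $\epsilon=\|\widetilde A-A\|_{C^1}\to0$. We suppress the index, and $C,c>0$ denote constants independent of it. If $k\ge1$ we assume that $\lambda(\widetilde A)<\lambda(A)$ and seek a contradiction. In this case we put
\[
\eta=\min\{\epsilon,\ \lambda(A)-\lambda(\widetilde A)\}>0,\qquad e=\operatorname{sign}\Gamma(B).
\]
If $k=0$ we assume only that $\lambda(\widetilde A)\le\lambda(A)$. We then put $\eta=0$ and omit all terms involving $z$, $\zeta$ or $M$ below.

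\medskip
\emph{Step 1. Choice of the center, the scale and the axis.} For $(y,z)\in\R^m\times\R^k$ let
\[
\widetilde\Psi(y,z,t)=\cF_{(y,z),t}(\widetilde A),\qquad \Psi^0(y,t)=\cF_{y,t}(B).
\]
The curvatures of $\widetilde A$ and $A$ differ by at most $C\epsilon$. Hence $\widetilde\Psi-\Psi^0=O(\epsilon)$ in $C^3(\R^n\times[\frac12,2])$. By \eqref{second}, $(0,1)$ is a non-degenerate critical point of $\Psi^0$, at which $\Psi^0_{tt}<0$ and $\Psi^0_{ty}=0$. The implicit function theorem gives smooth functions $y(z)$ and $t(z)$ on $\R^k$ such that
\[
\widetilde\Psi_y=0,\quad\widetilde\Psi_t=0\quad\text{at }(y(z),z,t(z)),\qquad \|y\|_{C^2}+\|t-1\|_{C^2}\le C\epsilon .
\]
Let $z_0$ minimize $e\,t(z)+\eta\sqrt{1+|z|^2}$. Then $|Dt(z_0)|\le\eta$ and $e\,D^2t(z_0)\ge-\eta$.

Choose a rotation $O$ with $|O-I|\le C\epsilon$ which maps $\{0\}\times\R^k$ onto the tangent space at $z_0$ of the graph $\{(y(z),z)\}$. Define
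\[
\psi(x)=(y(z_0),z_0)+\sqrt{t(z_0)}\,Ox,\qquad \widehat A=\psi^*\widetilde A,\qquad \Psi(y,z,t)=\cF_{(y,z),t}(\widehat A).
\]
Then $\lambda(\widehat A)=\lambda(\widetilde A)$, and $\widehat A$ has uniformly bounded curvature. Since $A$ is invariant under translations in $\zeta$, we have $\widehat A\to A$ in $C^1_{loc}$.

In the new coordinates, the graph of $(y,t)$ near $z_0$ becomes a graph $(\hat y(z),z,\hat t(z))$. At $z=0$ it satisfies
\[
\hat y=0,\quad \hat t=1,\quad D\hat y=0,\quad|D^2\hat y|\le C\epsilon,\quad|D\hat t|\le C\eta,\quad e\,D^2\hat t\ge-C\eta .
\]
Along this graph $\Psi_t=0$ and $\Psi_y=S\Psi_z$, where $S$ is a constant matrix with $|S|\le C\epsilon$. Differentiate these two identities. At $(0,0,1)$ we obtain
\begin{gather}
\Psi_t=0,\qquad\Psi_y=S\Psi_z,\qquad\Psi_{tz}=O(\eta),\qquad\Psi_{yz}=S\Psi_{zz}+O(\eta),\label{first}\\
\Psi_{tzz}=-\Psi_{tt}\,D^2\hat t-\Psi_{ty}\,D^2\hat y+O(\eta).\label{third}
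\end{gather}

\medskip
\emph{Step 2. The components along the range of $\Pi$.} Put $\widehat A$ into the gauge of Lemma \ref{gauge}. Write $\widehat A=A+\theta$, with curvature $\widehat F$, and set
\[
\delta=\|\widehat F-F\|+\|\theta\| .
\]
Then $\delta\to0$. For a polynomial $p$ we have $\dm(pF)=-i_{\nabla p}F$. Hence
\begin{equation}\label{moment}
\begin{split}
\int p\big(|\widehat F|^2-|F|^2\big)d\mu&=-2(i_{\nabla p}F,\theta)+\int p\big(|\widehat F-F|^2+2\langle F,\theta\wedge\theta\rangle\big)d\mu\\
&=-2(i_{\nabla p}F,\theta)+O(\delta^{7/4}),
\end{split}
\end{equation}
where we used \eqref{holder}. Taking $p=1$ in the first line, and recalling that $\lambda(A)=\cF_{0,1}(A)$, we get
\[
\eta\le\cF_{0,1}(A)-\cF_{0,1}(\widehat A)\le C\delta^2 .
\]

Let $\theta_0=hJ$ be the orthogonal projection of $\theta$ onto the span of the forms $(\zeta_a\zeta_b-2\delta_{ab})J$. Here
\[
h=\sum_{a,b}M_{ab}(\zeta_a\zeta_b-2\delta_{ab}),
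\]
where $M$ is a symmetric matrix with $|M|\le C\delta$. Put $\omega=\theta-\theta_0$. Since $\dm\theta_0=0$ and $i_x\theta_0=0$, the form $\omega$ is $R$-normal. It is bounded by $C(1+|x|)^3$.

Every derivative of $\Psi-\Psi^0$ at $(0,0,1)$ has the form \eqref{moment}. For example, $\partial_t$, $\partial_{y_i}$ and $\partial_{z_a}$ correspond to $p=2-\frac n2+\frac14|x|^2$, $\frac12\xi_i$ and $\frac12\zeta_a$. Only the $\xi$-derivatives of $p$ contribute to $i_{\nabla p}F$. Up to errors $O(\delta^{7/4})$, we find
\begin{gather*}
\Psi_z=0,\qquad\Psi_{zz}=0,\qquad\Psi_t=-2(J,\theta),\qquad\Psi_{y_i}=-(i_{e_i}F,\theta),\\
\Psi_{tz_a}=-(\zeta_aJ,\theta),\qquad\Psi_{y_iz_a}=-\tfrac12(\zeta_a\,i_{e_i}F,\theta),\\
\Psi_{tz_az_b}=-\tfrac12\big((\zeta_a\zeta_b-2\delta_{ab})J,\theta\big)=-4\|J\|^2M_{ab}.
\end{gather*}
In addition, $\Psi_{ty}=O(\delta)$ and $\Psi_{tt}=\Psi^0_{tt}+O(\delta)<0$. So \eqref{first} and \eqref{third} yield
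\begin{equation}\label{modes}
\|\Pi\omega\|\le C\delta^{7/4},\qquad -eM\ge-C\big(\epsilon\delta+\delta^{7/4}\big)I .
\end{equation}

\medskip
\emph{Step 3. The contribution of $\theta_0$.} Let $A_0=A+\theta_0$, with curvature $F_0$. By \eqref{hermite}, $L\theta_0=0$. Therefore
\[
\cF_{0,1}(A_0)-\cF_{0,1}(A)=2(\dn\theta_0,\theta_0\wedge\theta_0)+\|\theta_0\wedge\theta_0\|^2 .
\]
The form $dh\wedge J$ is pointwise orthogonal to $J\wedge J$. Each $\zeta_a$ has variance $2$, so $\int h^3d\mu=64\tr M^3$. By Lemma \ref{cubic} and \eqref{modes},
\begin{equation}\label{step3}
\cF_{0,1}(A_0)-\cF_{0,1}(A)\ge\tfrac83|\Gamma(B)|\tr(-eM)^3\ge c|M|^3-C\big(\epsilon\delta+\delta^{7/4}\big)^3 .
\end{equation}

\medskip
\emph{Step 4. The contribution of $\omega$.} Let
\[
\Omega=\widehat F-F_0=d^{A_0}\omega+\omega\wedge\omega,\qquad u=\|\Omega\|+\|\omega\| .
\]
Then $\delta\le C(u+|M|)$, and
\[
\cF_{0,1}(\widehat A)-\cF_{0,1}(A_0)=X+2(F_0,d^{A_0}\omega)+2(F_0-F,\omega\wedge\omega),
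\]
where $X=\|\Omega\|^2+2(F,\omega\wedge\omega)$.

The soliton operator $(d^{A_0})^*F_0+\frac12i_xF_0$ vanishes at $M=0$, and its linear part in $M$ is $-L\theta_0=0$. So it is bounded by $|M|^2$ times a fixed polynomial. Hence $|(F_0,d^{A_0}\omega)|\le C|M|^2u$. By \eqref{holder}, we also have $|(F_0-F,\omega\wedge\omega)|\le C|M|u^{7/4}$.

To estimate $X$, let $\epsilon'=\sup_{B_R}(|\theta|+|\theta_0|)$, which tends to zero. In $B_R$ we have $|\Omega-\dn\omega|\le C\epsilon'|\omega|$. Outside $B_R$ we have $i_x\Omega=i_x\dn\omega$, because $i_x\omega=i_x\theta_0=0$ there. Thus
\[
\|\Omega\|^2\ge(1-\epsilon')q_R(\omega)-C\epsilon'\|\omega\|^2 .
\]
Lemma \ref{coercive} now gives $X\ge c\|\omega\|^2-2\|\Pi\omega\|^2$. Since $F$ is bounded, we also have $X\ge\|\Omega\|^2-C\|\omega\|^2$. A convex combination of these two inequalities, together with \eqref{modes}, gives $X\ge cu^2-C\delta^{7/2}$. By Young's inequality,
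\begin{equation}\label{step4}
\cF_{0,1}(\widehat A)-\cF_{0,1}(A_0)\ge cu^2-C|M|^4-C\delta^{7/2}.
\end{equation}

\medskip
Add \eqref{step3} and \eqref{step4}. Since $u^2+|M|^3\ge c\delta^3$, far enough along the sequence we have
\[
\lambda(\widetilde A)-\lambda(A)\ge\cF_{0,1}(\widehat A)-\cF_{0,1}(A)\ge c\delta^3-C\big(\epsilon^3\delta^3+\delta^{7/2}\big)\ge\tfrac c2\delta^3 .
\]
For $k\ge1$ this is the desired contradiction. For $k=0$ it forces $\delta=0$. Then $\psi^*\widetilde A$ is gauge equivalent to $A$, where $\psi$ is a translation composed with a dilation, and $\lambda(\widetilde A)=\lambda(A)$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{Wstable} and Theorem \ref{converse}(a), $W_m\times\R^k$ is entropy-stable. For $n\ge6$, the soliton $W_5\times\R^{n-5}$ is thus entropy-stable, and it is not F-stable by Theorem \ref{converse}(b). For $n\le5$ no element of $\cS_n$ descends, because $\cS_m$ is empty for $m\le4$. So in these dimensions \eqref{CZthm} applies to all of $\cS_n$.
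\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The soliton $B$ does not descend. Theorem \ref{converse}(b) shows that (i) implies (ii). Proposition \ref{unique} shows that (ii) implies (iii). Theorem \ref{main} shows that (iii) implies (i).
\end{proof}

\end{document}
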